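\documentclass[draftcls,onecolumn,10pt]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{cite}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\diag}{diag}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\tD}{\widetilde{\mathbf{D}}}
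\newcommand{\tT}{\widetilde{\mathbf{T}}}
\newcommand{\tJ}{\widetilde{\mathbf{J}}}

\begin{document}

\title{A Short Proof of the SNR Moment Approximations for LMMSE Detectors on Correlated MIMO Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper concerns the Signal-to-Noise Ratio (SNR) delivered by the Linear Minimum Mean-Square Error (LMMSE) receiver on a Rayleigh channel with receive correlation and unequal user powers. Kammoun, Kharouf, Hachem and Najim gave large-system formulas for its mean, variance and third central moment, from which the Bit Error Rate and the outage probability can be approximated. We give a short, self-contained proof of all three formulas. One integration by parts, applied to a single block resolvent, yields two scalar equations that depend on a real parameter. Their errors are of order $K^{-2}$, where $K$ is the number of interferers, and remain so after differentiation. The three moments are read from these equations and their first two derivatives. No result of random matrix theory is invoked. The proof also provides convergence rates and needs fewer assumptions than the original statement.
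\end{abstract}

{\bf Index Terms:} Asymptotic moments, correlated channels, Gaussian integration by parts, large random matrices, linearization, LMMSE receiver, Multiple-Input Multiple-Output (MIMO) systems.

\section{Introduction}

On a fading MIMO link, the SNR at the output of the LMMSE receiver is a random variable, and its law governs both the outage probability and the Bit Error Rate (BER). This law simplifies when the numbers of antennas and users are large. Tse and Zeitouni \cite{tse} showed that it is asymptotically Gaussian for channels with independent and identically distributed (i.i.d.) entries, and channels with a variance profile were treated in \cite{clt}.

In small systems the SNR is markedly skewed. Li, Paul, Narasimhan and Cioffi \cite{li} therefore fitted a generalized Gamma law to its first three moments. For an arbitrary receive correlation, the asymptotic values of these moments are given by the main theorem of Kammoun, Kharouf, Hachem and Najim \cite[Theorem~1]{kkhn}, which is our subject.

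The proof in \cite{kkhn} has several layers. The first two moments are taken from \cite{clt}. The third is reduced to the expected trace of a product of three resolvents, which is expanded entry by entry. To close the expansion, one needs the first order theory, the variance bounds and the one- and two-resolvent approximation rules of Hachem, Khorunzhiy, Loubaton, Najim and Pastur \cite{hklnp}, as well as new variance bounds for three resolvents. The reduction itself uses the concentration of the spectral measure \cite{gz}.

We know of no other complete proof of the third moment formula, but two lines of work come close. Moustakas and Kazakopoulos \cite{mk} write the moment generating function of the SNR in terms of a difference of mutual informations. They arrive at a fixed point system with a shift parameter, which is our system \eqref{eq:approx} without its error terms. Their aim is the density of the SNR, and their analysis takes as a hypothesis that the first order approximation extends to complex shifts. It is also a standard device to obtain traces with several resolvents by differentiating a deterministic equivalent; see \cite{wagner}, and \cite{stark} for a recent quantitative form for sample covariance matrices. That route starts from a deterministic equivalent theorem such as that of \cite{cds}, which contains most of the work. One must then justify differentiating the limit, and control the fluctuations of the traces separately.

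In this paper a single estimate does all three jobs. We replace the Gram matrix by a skew-Hermitian block matrix which is linear in the channel. Its resolvent is bounded and globally Lipschitz, so that normalized traces of all products of resolvents fluctuate by $\cO(K^{-1})$. The error in the fixed point system is exactly a covariance of two such traces, and its derivatives in the shift are sums of such covariances. The approximate system can thus be differentiated as it stands, and the rest is scalar calculus.

The individual ingredients are known. Block linearization of Gram matrices is classical (see \emph{e.g.} \cite{aek,yang}). Resolvent equations with a covariance as remainder are central to the Gaussian method of \cite{ht,ps,hklnp}. The shift is that of \cite{mk}, the conditioning step \eqref{eq:moments} is that of \cite{kkhn}, and the difference quotients of Appendix~\ref{app:system} are the usual tool for uniqueness in such systems (cf.\ \cite{ch}). Our contribution is their combination into a proof which needs none of the intermediate results listed above.

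{\it Paper organization}

Section~\ref{sec:model} describes the model and Section~\ref{sec:moments} states the theorem. Appendix~\ref{app:main} contains its proof, and Appendix~\ref{app:system} the elementary facts on the fixed point system.

\section{System Model and SNR expression}\label{sec:model}

A receiver with $N$ antennas observes a user of power $p_0>0$ and $K$ interferers of powers $p_1,\ldots,p_K\ge0$, in white noise of fixed variance $\rho>0$. The channel of user $k$ is ${\bf y}_k=\sqrt{p_k/K}\,\boldsymbol{\Psi}^{1/2}{\bf w}_k$. Here $\boldsymbol{\Psi}$ is a deterministic Hermitian nonnegative matrix, and the ${\bf w}_k$ are independent $\mathcal{CN}(0,\bI_N)$ vectors. The LMMSE receiver for user $0$ achieves the SNR
$$
\beta_K={\bf y}_0^*\Big(\rho\bI_N+\sum_{k=1}^K{\bf y}_k{\bf y}_k^*\Big)^{-1}{\bf y}_0 .
$$
Let $\bD=\diag(d_1,\ldots,d_N)$ contain the eigenvalues of $\boldsymbol{\Psi}$, and let $\tD=\diag(\tilde d_1,\ldots,\tilde d_K)$ with $\tilde d_j=p_j$. In an eigenbasis of $\boldsymbol{\Psi}$,
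\begin{equation}\label{eq:snr}
\frac{\beta_K}{p_0}=\frac1K\bz^*\bM\bz,\qquad
\bM=\bD^{1/2}\Big(\rho\bI_N+\frac1K\bD^{1/2}\bZ\tD\bZ^*\bD^{1/2}\Big)^{-1}\bD^{1/2},
\end{equation}
where the $N\times1$ vector $\bz$ and the $N\times K$ matrix $\bZ$ are independent and have i.i.d.\ $\mathcal{CN}(0,1)$ entries.

\section{Asymptotic moments}\label{sec:moments}

\subsection{Assumptions}

The dimension $N$ and the matrices $\bD,\tD$ depend on $K$. We write $\|\cdot\|$ for the spectral norm and $\|\cdot\|_F$ for the Frobenius norm.

\begin{assumption}\label{ass}
There are finite constants $\ell$, $d_{\max}$ and $\tilde d_{\max}$ such that, for all $K$,
$$
N/K\le\ell,\qquad \|\bD\|\le d_{\max},\qquad \|\tD\|\le\tilde d_{\max}.
$$
\end{assumption}

In \cite{kkhn} it is further assumed that $K/N$ is bounded and that $\frac1K\Tr\bD$ and $\frac1K\Tr\tD$ stay away from zero. We shall not need these conditions.

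\subsection{Asymptotic moments computation}

The moments are expressed through the following system, studied in Appendix~\ref{app:system}.

\begin{proposition}[cf.\ \cite{hklnp}]\label{prop:system}
Exactly one pair $(\delta,\tilde\delta)$ of nonnegative numbers satisfies
$$
\delta=\frac1K\Tr\bD\bT,\qquad \tilde\delta=\frac1K\Tr\tD\tT,
\qquad\text{where}\quad
\bT=\Big(\bI_N+\frac{\tilde\delta}{\rho}\bD\Big)^{-1},\quad
\tT=\Big(\bI_K+\frac{\delta}{\rho}\tD\Big)^{-1}.
$$
\end{proposition}

If $\bD$ and $\tD$ are nonzero, the equations force $\delta,\tilde\delta>0$, so this is the solution used in \cite{kkhn}. Put $\gamma=\frac1K\Tr\bD^2\bT^2$, $\tilde\gamma=\frac1K\Tr\tD^2\tT^2$, and
$$
\Omega_K^2=\frac{\gamma}{\rho^2}\Big(\frac{\gamma\tilde\gamma}{\rho^2-\gamma\tilde\gamma}+1\Big)=\frac{\gamma}{\rho^2-\gamma\tilde\gamma},\qquad
\nu_K=\frac{2\rho^3}{K(\rho^2-\gamma\tilde\gamma)^3}\Big[\Tr\bD^3\bT^3-\frac{\gamma^3}{\rho^3}\Tr\tD^3\tT^3\Big].
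$$

\begin{theorem}\label{th:main}
Under Assumption~\ref{ass}, the sequences $\delta/\rho$, $\Omega_K$ and $\nu_K$ are well defined and bounded, and the following estimates hold.
\begin{enumerate}
\item First moment:
$$\E\frac{\beta_K}{p_0}=\frac{\delta}{\rho}+\cO(K^{-2}).$$
\item Second moment:
$$K\,\E\Big(\frac{\beta_K}{p_0}-\E\frac{\beta_K}{p_0}\Big)^2=\Omega_K^2+\cO(K^{-1}).$$
\item Third moment:
$$K^2\,\E\Big(\frac{\beta_K}{p_0}-\E\frac{\beta_K}{p_0}\Big)^3=\nu_K+\cO(K^{-1}).$$
\end{enumerate}
The implied constants depend only on $\rho$, $\ell$, $d_{\max}$ and $\tilde d_{\max}$.
\end{theorem}

Letting $K\to\infty$ gives the three items of \cite[Theorem~1]{kkhn}. The proof is in Appendix~\ref{app:main}.

\begin{remark}
The proof explains the form of these expressions. Up to $\cO(K^{-2})$, the numbers $\delta/\rho$, $-\Omega_K^2$ and $\nu_K$ are the value and the first two derivatives at $s=0$ of the single function $s\mapsto\frac1K\E\Tr\bM(\bI_N+s\bM)^{-1}$.
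\end{remark}

\appendices

\section{Proof of Theorem \ref{th:main}}\label{app:main}

Replacing $(\bD,\rho)$ by $(\bD/\rho,1)$ turns $\delta$ into $\delta/\rho$ and $\gamma$ into $\gamma/\rho^2$. It leaves $\bM$, $\tilde\delta$, $\bT$, $\tT$, $\Omega_K$ and $\nu_K$ unchanged. In both appendices we may therefore take $\rho=p_0=1$. After this normalization we put $a=\max(d_{\max},\tilde d_{\max})$.

\subsection{Notations}

For $x\ge0$, let
$$
f(x)=\frac1K\sum_{i=1}^N\frac{d_i}{1+xd_i},\qquad
\tilde f(x)=\frac1K\sum_{j=1}^K\frac{\tilde d_j}{1+x\tilde d_j}.
$$
These functions and each of their derivatives are bounded on $[0,\infty)$, uniformly in $K$. The system of Proposition~\ref{prop:system} reads $\delta=f(\tilde\delta)$, $\tilde\delta=\tilde f(\delta)$.

We work with the following square matrices of size $N+K$:
$$
\bA=\begin{pmatrix}\bD&0\\0&\tD\end{pmatrix},\qquad
\bJ=\begin{pmatrix}\bI_N&0\\0&0\end{pmatrix},\qquad
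\tJ=\bI-\bJ,\qquad
\bS=\frac1{\sqrt K}\begin{pmatrix}0&\bZ\\-\bZ^*&0\end{pmatrix}.
$$
For any $\bX$ such that $\bX+\bX^*$ is nonnegative, define the resolvent
$$
\cR(\bX)=\bA^{1/2}\big(\bI+\bA^{1/2}\bX\bA^{1/2}\big)^{-1}\bA^{1/2}.
$$
It equals $(\bA^{-1}+\bX)^{-1}$ when $\bA$ is invertible. The matrix $\bI+\bA^{1/2}\bX\bA^{1/2}$ has Hermitian part at least $\bI$, so its inverse exists and has norm at most one. Together with the formula for a difference of inverses, this gives
\begin{equation}\label{eq:res}
\|\cR(\bX)\|\le a,\qquad \cR(\bX)-\cR(\bY)=\cR(\bX)(\bY-\bX)\cR(\bY).
\end{equation}
Since $\bS+\bS^*=0$, we can set, for $s\ge0$,
$$
\bG=\cR(s\bJ+\bS),\qquad
g=\frac1K\Tr\bG\bJ,\qquad \tilde g=\frac1K\Tr\bG\tJ,\qquad
\alpha=\E g,\qquad\tilde\alpha=\E\tilde g .
$$
Let ${\bf V}=K^{-1/2}\bD^{1/2}\bZ\tD^{1/2}$. By block inversion, the diagonal blocks of $\bG$ are
$$
\bD^{1/2}\big(\bI_N+s\bD+{\bf V}{\bf V}^*\big)^{-1}\bD^{1/2}
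\quad\text{and}\quad
\tD^{1/2}\big(\bI_K+{\bf V}^*(\bI_N+s\bD)^{-1}{\bf V}\big)^{-1}\tD^{1/2}.
$$
Both are Hermitian nonnegative, so $g,\tilde g\ge0$. At $s=0$ the first block is $\bM$.

By \eqref{eq:res}, the derivative of $\bG$ in $s$ is $\bG'=-\bG\bJ\bG$ (at $s=0$, derivatives are taken from the right). Hence
\begin{equation}\label{eq:deriv}
\bG^{(k)}=(-1)^kk!\,(\bG\bJ)^k\bG,\qquad
g^{(k)}(0)=\frac{(-1)^kk!}{K}\Tr\bM^{k+1}.
\end{equation}
In particular $\|\bG^{(k)}\|\le k!\,a^{k+1}$. We may thus differentiate under $\E$, and $\alpha^{(k)}$ and $\tilde\alpha^{(k)}$ are $\cO(1)$ for each fixed $k\ge0$. Here and below, all bounds are uniform in $s\ge0$.

\subsection{Mathematical Tools}

\subsubsection{Two Gaussian facts}
Let $\Phi(\bZ)$ be a $\mathcal C^1$ function which is bounded and has bounded derivatives. We use integration by parts and, for real $\Phi$, the Poincar\'e inequality (see \emph{e.g.} \cite[Ch.~2]{ps}):
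\begin{equation}\label{eq:gauss}
\E[Z_{ij}\Phi]=\E\frac{\partial\Phi}{\partial\overline{Z_{ij}}},\qquad
\E[\overline{Z_{ij}}\Phi]=\E\frac{\partial\Phi}{\partial Z_{ij}},\qquad
\var\Phi\le\frac12\E\|\nabla\Phi\|^2 .
\end{equation}
The gradient is taken in the $2NK$ real coordinates of $\bZ$. If $\Phi$ is real, centered and $L$-Lipschitz for $\|\cdot\|_F$, the inequality applied to $\Phi$ and to $\Phi^2$ gives
\begin{equation}\label{eq:four}
\E\Phi^4=(\E\Phi^2)^2+\var(\Phi^2)\le\tfrac14L^4+2L^2\,\E\Phi^2\le\tfrac54L^4 .
\end{equation}

\subsubsection{Stability of the fixed point}
The following two bounds are proved along with Proposition~\ref{prop:system} in Appendix~\ref{app:system}:
\begin{equation}\label{eq:stab}
|x-\delta|\le(1+a^2)\,\big|x-f(\tilde f(x))\big|\quad(x\ge0),\qquad
\Delta:=1-\gamma\tilde\gamma\ge\frac1{1+a^2}.
\end{equation}

\subsubsection{Fluctuations of traces}
One estimate controls every random error term.

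\begin{proposition}\label{prop:conc}
Fix $m\ge1$ and let $\xi=\frac1K\Tr(\bG\bB_1\bG\bB_2\cdots\bG\bB_m)$, where the $\bB_k$ are deterministic and $\|\bB_k\|=\cO(1)$. Then $\E|\xi-\E\xi|^p=\cO(K^{-p})$ for $1\le p\le4$.
\end{proposition}

\begin{IEEEproof}
By \eqref{eq:res},
$$
\|\bG(\bZ_1)-\bG(\bZ_2)\|_F\le a^2\sqrt{2/K}\,\|\bZ_1-\bZ_2\|_F .
$$
Change the $m$ factors $\bG$ one at a time, and use $|\Tr\bX\bY|\le\sqrt{N+K}\,\|\bX\|_F\|\bY\|$. This shows that $\xi$ is Lipschitz in $\bZ$ with constant $\cO(K^{-1})$. For $p=4$, apply \eqref{eq:four} to the real and imaginary parts of $\xi-\E\xi$. The other cases follow by H\"older's inequality.
\end{IEEEproof}

\subsubsection{An approximate system that can be differentiated}
The next statement is the core of the proof.

\begin{proposition}\label{prop:approx}
For $s\ge0$,
\begin{equation}\label{eq:approx}
\alpha(s)=f\big(s+\tilde\alpha(s)\big)+\varepsilon(s),\qquad
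\tilde\alpha(s)=\tilde f\big(\alpha(s)\big)+\tilde\varepsilon(s),
\end{equation}
where $\varepsilon^{(k)}$ and $\tilde\varepsilon^{(k)}$ are $\cO(K^{-2})$ for each fixed $k\ge0$.
\end{proposition}

\begin{IEEEproof}
Let $i\le N$, $j\le K$ and $q\le N+K$, and write $\hat\jmath=N+j$. By \eqref{eq:res},
$$
\frac{\partial G_{q\hat\jmath}}{\partial Z_{ij}}=-\frac{G_{qi}G_{\hat\jmath\hat\jmath}}{\sqrt K},\qquad
\frac{\partial G_{qi}}{\partial\overline{Z_{ij}}}=\frac{G_{q\hat\jmath}G_{ii}}{\sqrt K}.
$$
Integration by parts then gives
$$
\E[\bG\bS]_{qi}=-\frac1{\sqrt K}\sum_{j=1}^K\E\big[G_{q\hat\jmath}\overline{Z_{ij}}\big]=\E[G_{qi}\,\tilde g],\qquad
\E[\bG\bS]_{q\hat\jmath}=\frac1{\sqrt K}\sum_{i=1}^N\E[G_{qi}Z_{ij}]=\E[G_{q\hat\jmath}\,g],
$$
that is,
\begin{equation}\label{eq:ibp}
\E[\bG\bS]=\E\big[\bG(\tilde g\bJ+g\tJ)\big].
\end{equation}

We therefore compare $\bG$ with the deterministic matrix $\bR=\cR\big((s+\tilde\alpha)\bJ+\alpha\tJ\big)$. This matrix is diagonal, with entries $d_i/(1+(s+\tilde\alpha)d_i)$ and $\tilde d_j/(1+\alpha\tilde d_j)$. Thus $\frac1K\Tr\bR\bJ=f(s+\tilde\alpha)$ and $\frac1K\Tr\bR\tJ=\tilde f(\alpha)$. By \eqref{eq:res} and \eqref{eq:ibp},
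$$
\E\bG-\bR=\E\big[\bG(\tilde\alpha\bJ+\alpha\tJ-\bS)\big]\bR
=-\E\big[(\tilde g-\tilde\alpha)\,\bG\bR\bJ+(g-\alpha)\,\bG\bR\tJ\big].
$$
Multiply on the right by $\bJ$ or by $\tJ$ and apply $\frac1K\Tr$. We obtain \eqref{eq:approx}, with the exact remainders
$$
\varepsilon=-\cov\Big(\tilde g,\frac1K\Tr\bG\bR\bJ\Big),\qquad
\tilde\varepsilon=-\cov\Big(g,\frac1K\Tr\bG\bR\tJ\Big).
$$

The denominators in $\bR$ are at least one, and the derivatives of $\alpha$ and $\tilde\alpha$ are $\cO(1)$. Hence each derivative of $\bR$ has norm $\cO(1)$. By \eqref{eq:deriv} and Leibniz's rule, $\varepsilon^{(k)}$ and $\tilde\varepsilon^{(k)}$ are sums of a fixed number of covariances of traces of the form treated in Proposition~\ref{prop:conc}. Each of these covariances is $\cO(K^{-2})$ by the Cauchy--Schwarz inequality.
\end{IEEEproof}

\subsection{End of proof of Theorem \ref{th:main}}

From now on, functions of $s$ and their derivatives are evaluated at $s=0$.

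Condition on $\bZ$ and diagonalize $\bM$ in \eqref{eq:snr}. Then $\beta_K$ has the law of $\frac1K\sum_i\lambda_ie_i$, where the $\lambda_i$ are the eigenvalues of $\bM$ and the $e_i$ are independent standard exponential variables. Each $e_i$ has mean $1$, variance $1$ and third central moment $2$. By \eqref{eq:deriv}, the conditional mean, variance and third central moment of $\beta_K$ are therefore $g$, $-g'/K$ and $g''/K^2$. Expanding the powers of $\beta_K-\alpha=(\beta_K-g)+(g-\alpha)$ and using Proposition~\ref{prop:conc}, we get
\begin{equation}\label{eq:moments}
\begin{aligned}
\E\beta_K&=\alpha,\\
K\,\E(\beta_K-\alpha)^2&=-\alpha'+K\var g=-\alpha'+\cO(K^{-1}),\\
K^2\,\E(\beta_K-\alpha)^3&=\alpha''-3K\cov(g',g)+K^2\,\E(g-\alpha)^3=\alpha''+\cO(K^{-1}).
\end{aligned}
\end{equation}
It remains to read $\alpha$, $\alpha'$ and $\alpha''$ from \eqref{eq:approx}. Write $x\simeq y$ for $x-y=\cO(K^{-2})$, and put $\eta=\frac1K\Tr\bD^3\bT^3$ and $\tilde\eta=\frac1K\Tr\tD^3\tT^3$.

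\emph{First moment.} Since $f'$ is bounded, \eqref{eq:approx} gives $\alpha\simeq f(\tilde f(\alpha))$. By \eqref{eq:stab}, $\alpha\simeq\delta$, and then $\tilde\alpha\simeq\tilde f(\delta)=\tilde\delta$. As the derivatives of $f$ and $\tilde f$ are bounded, it follows that
$$
f'(\tilde\alpha)\simeq-\gamma,\qquad \tilde f'(\alpha)\simeq-\tilde\gamma,\qquad
f''(\tilde\alpha)\simeq2\eta,\qquad \tilde f''(\alpha)\simeq2\tilde\eta .
$$

\emph{Second moment.} Differentiate \eqref{eq:approx} once, recalling that the derivatives of $\alpha$ and $\tilde\alpha$ are $\cO(1)$:
$$
\alpha'\simeq-\gamma(1+\tilde\alpha'),\qquad \tilde\alpha'\simeq-\tilde\gamma\alpha' .
$$
Since $1/\Delta$ is bounded, we find
$$
-\alpha'\simeq\frac\gamma\Delta=\Omega_K^2,\qquad 1+\tilde\alpha'\simeq\frac1\Delta .
$$

\emph{Third moment.} Differentiate \eqref{eq:approx} twice:
$$
\alpha''\simeq2\eta(1+\tilde\alpha')^2-\gamma\tilde\alpha'',\qquad
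\tilde\alpha''\simeq2\tilde\eta(\alpha')^2-\tilde\gamma\alpha'' .
$$
Eliminating $\tilde\alpha''$ gives $\Delta\alpha''\simeq2\eta(1+\tilde\alpha')^2-2\gamma\tilde\eta(\alpha')^2$, hence
$$
\alpha''\simeq\frac{2(\eta-\gamma^3\tilde\eta)}{\Delta^3}=\nu_K .
$$

Inserting these values in \eqref{eq:moments} proves the three estimates. Finally, $\delta$, $\gamma$, $\eta$, $\tilde\eta$ and $1/\Delta$ are bounded, and so are $\Omega_K$ and $\nu_K$. This proves Theorem~\ref{th:main}.

\section{Proof of Proposition \ref{prop:system} and of the bounds \eqref{eq:stab}}\label{app:system}

The function $f\circ\tilde f$ is continuous, nonnegative and bounded on $[0,\infty)$, so it has a fixed point $\delta\ge0$. With $\tilde\delta=\tilde f(\delta)$, this is a solution of the system.

Let $x\ge0$ and $y=\tilde f(x)$, and note that $0\le y\le a$. Subtracting term by term, we have $f(y)-\delta=-u(y-\tilde\delta)$ and $y-\tilde\delta=-\tilde u(x-\delta)$, where
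$$
u=\frac1K\sum_{i=1}^N\frac{d_i}{1+yd_i}\cdot\frac{d_i}{1+\tilde\delta d_i},\qquad
\tilde u=\frac1K\sum_{j=1}^K\frac{\tilde d_j}{1+x\tilde d_j}\cdot\frac{\tilde d_j}{1+\delta\tilde d_j}.
$$
From $d_i/(1+yd_i)\le a/(1+ay)$ we get $u\le a\delta/(1+ay)$. From $\delta\tilde d_j/(1+\delta\tilde d_j)\le1$ we get $\delta\tilde u\le y$. Hence $u\tilde u\le ay/(1+ay)$, and
$$
x-f(\tilde f(x))=(1-u\tilde u)(x-\delta),\qquad 1-u\tilde u\ge\frac1{1+ay}\ge\frac1{1+a^2}.
$$
This is the first bound in \eqref{eq:stab}, and it shows that the fixed point is unique. For $x=\delta$ we have $u=\gamma$ and $\tilde u=\tilde\gamma$, which gives the second bound.

\begin{thebibliography}{99}

\bibitem{tse} D.~N.~C. Tse and O.~Zeitouni, ``Linear multiuser receivers in random environments,'' \emph{IEEE Trans. Inf. Theory}, vol.~46, no.~1, pp.~171--188, 2000.

\bibitem{clt} A.~Kammoun, M.~Kharouf, W.~Hachem and J.~Najim, ``A central limit theorem for the SINR at the LMMSE estimator output for large dimensional signals,'' arXiv:0810.1808, 2008.

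\bibitem{li} P.~Li, D.~Paul, R.~Narasimhan and J.~Cioffi, ``On the distribution of SINR for the MMSE MIMO receiver and performance analysis,'' \emph{IEEE Trans. Inf. Theory}, vol.~52, no.~1, pp.~271--286, 2006.

\bibitem{kkhn} A.~Kammoun, M.~Kharouf, W.~Hachem and J.~Najim, ``BER and outage probability approximations for LMMSE detectors on correlated MIMO channels,'' arXiv:0810.2924, 2008.

\bibitem{hklnp} W.~Hachem, O.~Khorunzhiy, Ph.~Loubaton, J.~Najim and L.~Pastur, ``A new approach for capacity analysis of large dimensional multi-antenna channels,'' arXiv:cs/0612076, 2006.

\bibitem{gz} A.~Guionnet and O.~Zeitouni, ``Concentration of the spectral measure for large matrices,'' \emph{Electron. Commun. Probab.}, vol.~5, pp.~119--136, 2000.

\bibitem{mk} A.~L. Moustakas and P.~Kazakopoulos, ``SINR statistics of correlated MIMO linear receivers,'' arXiv:1209.3047, 2012.

\bibitem{wagner} S.~Wagner, R.~Couillet, M.~Debbah and D.~T.~M. Slock, ``Large system analysis of linear precoding in correlated MISO broadcast channels under limited feedback,'' arXiv:0906.3682, 2009.

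\bibitem{stark} T.~Stark and N.~D\"ornemann, ``Quantitative resolvent calculus for sample covariance matrices,'' arXiv:2610.33087, 2026.

\bibitem{cds} R.~Couillet, M.~Debbah and J.~W. Silverstein, ``A deterministic equivalent for the analysis of correlated MIMO multiple access channels,'' arXiv:0906.3667, 2009.

\bibitem{aek} J.~Alt, L.~Erd\H{o}s and T.~Kr\"uger, ``Local law for random Gram matrices,'' arXiv:1606.07353, 2016.

\bibitem{yang} F.~Yang, ``Edge universality of separable covariance matrices,'' arXiv:1809.04572, 2018.

\bibitem{ht} U.~Haagerup and S.~Thorbj{\o}rnsen, ``A new application of random matrices: $\mathrm{Ext}(C^*_{\mathrm{red}}(F_2))$ is not a group,'' \emph{Ann. of Math.}, vol.~162, no.~2, pp.~711--775, 2005.

\bibitem{ps} L.~Pastur and M.~Shcherbina, \emph{Eigenvalue Distribution of Large Random Matrices}. Providence, RI: American Mathematical Society, 2011.

\bibitem{ch} R.~Couillet and W.~Hachem, ``Analysis of the limiting spectral measure of large random matrices of the separable covariance type,'' arXiv:1310.8094, 2013.

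\end{thebibliography}

\end{document}
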